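\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{result}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\thepart}{\Roman{part}}
\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[1]{\langle#1\rangle}
\begin{document}
\title{Nondegenerate hypersurfaces in spheres I--II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
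We study Gromov's problem on the topology of closed hypersurfaces in spheres
whose second fundamental form is everywhere nondegenerate. In Part I, we show
that every closed euclidean hypersurface is a direct factor of such a
hypersurface, which is moreover embedded, with embedded dual and constant
Gau\ss--Kronecker curvature. Thus the Betti numbers are unbounded already in
$S^7$, and every finitely presented group occurs as a fundamental group in
$S^{15}$. In Part II, we obtain homological obstructions. They show that, for
$2\leq p\leq q$, a connected sum of two or more copies of $S^p\times S^q$ has
no embedding of type $(p,q)$ if $q\geq p+2$, and never has an antipodally
symmetric one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The aim of this paper is to find out how much the topology of a closed
hypersurface in a round sphere is constrained if none of its principal
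curvatures ever vanishes. The numbers $p$ and $q$ of negative and positive
principal curvatures are then constant, and the hypersurface is said to have
\emph{type $(p,q)$}. This is a projectively invariant condition, which says
that the dual hypersurface is immersed. The paper has two parts: in the first
we construct examples with arbitrarily complicated topology, and in the second
we find restrictions on homology in and above the middle dimension.

In euclidean space, a closed hypersurface has a point of convexity, so only
the definite type occurs. In the sphere, the definite case is also classical:
by a theorem of M.~do Carmo and F.~Warner~\cite{dCW}, such a hypersurface, of
dimension at least two, bounds a convex body. However, indefinite types now
occur too, since a tube about a great $p$-sphere in $S^{p+q+1}$ is a copy of
$S^p\times S^q$ of type $(p,q)$. M.~Gromov~\cite{Gro:sign} raised the problem
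of deciding what other topology is possible. The homogeneous hypersurfaces
furnish examples, and connected sums of several copies of $S^p\times S^q$ are
the test case. In real projective space, the same class was considered by
V.~Arnold~\cite{Arn}, whose conjecture that the two sides contain projective
subspaces of dimensions $p$ and $q$ led to the work of A.~Khovanskii and
D.~Novikov~\cite{KhNo}.

Two sources of examples are to hand. The first is the theory of isoparametric
hypersurfaces, including those of E.~Cartan~\cite{Car} and the inhomogeneous
ones of D.~Ferus, H.~Karcher and H.~F.~M\"unzner~\cite{FKM}. All but finitely
many members of an isoparametric family are nondegenerate, but their mod~$2$
Betti numbers sum to at most twelve~\cite{Mun}. The second is the tube of
radius $\pi/4$ about a submanifold of the sphere with normal curvatures less
than one. Gromov's immersions of small curvature~\cite{Gro:curv} supply many
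such submanifolds in dimension at most three and high codimension, but
A.~Petrunin's sharp inequality~\cite{Pet} shows that no torus of dimension four
or more can arise in this way.

The hypersurfaces we construct have the following features:
\begin{itemize}
\item they fibre over any prescribed closed manifold, with highly connected
fibre;
\item they are embedded and antipodally symmetric, and so are their duals;
\item their Gau\ss--Kronecker curvature is identically $1$ or identically $-1$.
\end{itemize}
The model is U.~Pinkall's study of Hopf tori~\cite{Pin}: the preimage of any
curve under the Hopf map $S^3\to S^2$ is flat, hence of type $(1,1)$. We
replace the Hopf map by the quadratic map of a Clifford system. This map
underlies the construction of~\cite{FKM}, and M.~Radeschi~\cite{Rad} showed
that its fibres form a singular riemannian foliation whose quotient has
constant curvature~$4$. His work is the closest antecedent of Part~I. What we
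add is that the preimage of an \emph{arbitrary} hypersurface is nondegenerate,
with constant Gau\ss--Kronecker curvature.

For the obstructions, we illuminate the hypersurface from a variable point and
follow the cohomology of the shadow. Shadows were used to detect convexity of
surfaces by M.~Ghomi~\cite{Gho}. Here we assemble their cohomology groups into
sheaves on the sphere, an instance of the topological Radon transform of
J.-L.~Brylinski~\cite{Bry} and M.~Kashiwara and P.~Schapira~\cite{KaSc}. These
sheaves jump only along the hypersurface and its antipode. The two jumps occur
in different degrees when $q\geq p+2$, which is also the range of Gromov's
filling theorem for $q$-convex euclidean hypersurfaces~\cite{Gro:sign}.

\subsection*{Contents and results}

After fixing definitions in section~\ref{s:type}, we compute the Gau\ss\ map
and shape operator of a Clifford preimage in section~\ref{s:cliff}. The outcome
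is as follows.

\begin{result}
Let $W\subset\R^{m+1}$ be a closed connected embedded hypersurface. Then for
infinitely many $p$, there is a closed connected manifold $V$ and an embedding
of $W\times V$ in $S^{2p+1}$ of type $(p,p)$, with injective Gau\ss\ map and
Gau\ss--Kronecker curvature $(-1)^p$.
\end{result}

In section~\ref{s:ex} we deduce that the Betti numbers are unbounded in every
odd dimensional sphere from $S^7$ onwards, and that every finitely presented
group occurs in $S^{15}$.

In the second part, we describe the shadow sheaves (section~\ref{s:shadow}) and
derive inequalities for Betti numbers (section~\ref{s:betti}). We apply these
to Gromov's test case in section~\ref{s:sums}.

\begin{result}
Let $2\leq p\leq q$, and suppose that a connected sum of $k\geq1$ copies of
$S^p\times S^q$ is embedded in $S^{p+q+1}$ with type $(p,q)$. If $q\geq p+2$,
or if the image is antipodally symmetric, then $k=1$.
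\end{result}

This does not dispose of the test case completely. We do not treat immersions
for which both the hypersurface and its dual have self-intersections, nor
embeddings without antipodal symmetry when $q-p\leq1$.

\part{Clifford hypersurfaces}

This part is elementary. We shall see that the curvature of a hypersurface
$W$ enters the shape operator of its preimage only through a unipotent factor,
so that it has no effect on the determinant.

\section{Hypersurfaces of constant type}\label{s:type}

Let $x\colon M^n\to S^{n+1}\subset\R^{n+2}$ be a smooth immersion with unit
normal field $N$. We regard $N$ as a map $M\to S^{n+1}$, the \emph{Gau\ss\
map}. Identifying $TM$ with $\{x,N\}^\perp$, its derivative $dN$ is a symmetric
endomorphism of $TM$, which we take as the shape operator.

\begin{defn}
The hypersurface has \emph{type $(p,q)$}, where $p+q=n$, if $dN$ has $p$
negative and $q$ positive eigenvalues at every point. Its
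\emph{Gau\ss--Kronecker curvature} is $\det dN$.
\end{defn}

Reversing $N$ exchanges $p$ and $q$. If $x$ has type $(p,q)$, then $N$ is an
immersion with unit normal $x$, called the \emph{dual} hypersurface. The
bilinear form $\ip{dx,dN}$ is common to the two, so the dual also has type
$(p,q)$.

\section{Clifford systems and their preimages}\label{s:cliff}

\subsection{The quadratic map}

Let $m\geq1$ and $l\geq2$. A \emph{Clifford system} is a linear map
$\xi\mapsto P_\xi$ from $\R^{m+1}$ to the symmetric endomorphisms of $\R^{2l}$
such that $P_\xi^2=|\xi|^2$. Thus
\begin{equation}\label{e:cliff}
P_\xi P_\eta+P_\eta P_\xi=2\ip{\xi,\eta},\qquad
\ip{P_\xi x,P_\eta x}=\ip{\xi,\eta}|x|^2.
\end{equation}
Such a system exists if and only if $l$ is a multiple of $\delta(m)$, where
$\delta(1),\ldots,\delta(8)$ are $1,2,4,4,8,8,8,8$ and
$\delta(m+8)=16\delta(m)$; see~\cite{FKM}. Define
$\mu\colon S^{2l-1}\to\R^{m+1}$ by
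\[
\ip{\mu(x),\xi}=\ip{P_\xi x,x}.
\]
For a unit vector $\xi$, the map $P_\xi$ is orthogonal, so $|\mu|\leq1$.
Further, if $h=\ip{\mu(x),\xi}$, the gradient of $\ip{\mu,\xi}$ at $x$ is
\begin{equation}\label{e:grad}
2(P_\xi x-hx),\qquad\text{which has length}\quad 2\sqrt{1-h^2}.
\end{equation}

\begin{prop}[\cite{FKM,Rad}]\label{p:fibre}
If $l\geq m+2$, then over the open unit ball, $\mu$ is a trivial fibre bundle,
whose fibre $V$ is an $S^{l-m-1}$-bundle over $S^{l-1}$.
\end{prop}
\begin{proof}
Let $P_0,\ldots,P_m$ correspond to an orthonormal basis. The
$\pm1$-eigenspaces $E_\pm$ of $P_0$ are exchanged by $P_1,\ldots,P_m$, so both
have dimension $l$. A unit vector $u+v\in E_+\oplus E_-$ lies in
$V=\mu^{-1}(0)$ if and only if $|u|^2=|v|^2=\frac12$ and $v$ is orthogonal to
the mutually orthogonal vectors $P_1u,\ldots,P_mu$. This describes $V$, and
shows that it is nonempty. By~\eqref{e:grad}, $\mu$ is a proper submersion over
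the open ball. It is therefore a fibre bundle there, and the base is
contractible.
\end{proof}

\subsection{The dual of a preimage}

Let $W\subset\R^{m+1}$ be a closed embedded hypersurface which is nowhere
tangent to the unit sphere, with unit normal field $\xi$, and let
$M=\mu^{-1}(W)$. At $x\in M$ we write
\[
w=\mu(x),\qquad P=P_{\xi(w)},\qquad h=\ip{w,\xi(w)},\qquad s=\sqrt{1-h^2}.
\]
Since $|w|\leq1$, we could only have $|h|=1$ if $w=\pm\xi(w)$, and this has
been excluded. Hence $s>0$, and~\eqref{e:grad} shows that $\mu$ is transverse
to $W$. Thus $M$ is a closed embedded hypersurface of $S^{2l-1}$, with unit
normal
\begin{equation}\label{e:N}
N=s^{-1}(P-h)x.
\end{equation}
It is antipodally symmetric, because $\mu$ is even.

Since $(P+h)(P-h)=s^2$, we have
\begin{equation}\label{e:plane}
Px=hx+sN,\qquad PN=sx-hN.
\end{equation}
So $P$ preserves the plane $\Pi$ spanned by $x$ and $N$, and is tracefree on
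it. It follows that $P$ preserves $T_xM=\Pi^\perp$, where it has eigenvalues
$1$ and $-1$, each with multiplicity $l-1$.

\begin{prop}\label{p:dual}
The Gau\ss\ map is a diffeomorphism from $\mu^{-1}(W)$ onto $\mu^{-1}(-W)$.
\end{prop}
\begin{proof}
By~\eqref{e:plane}, $\ip{PN,N}=-h$. If $\eta$ is orthogonal to $\xi(w)$, then
$P_\eta$ anticommutes with $P$, so that
\[
(P-h)P_\eta(P-h)=-P_\eta(P+h)(P-h)=-s^2P_\eta,
\]
whence $\ip{P_\eta N,N}=-\ip{P_\eta x,x}$. Therefore $\mu(N)=-w$.

Now give $-W$ the normal $\xi(w)$ at $-w$. By~\eqref{e:N}, the Gau\ss\ map of
$\mu^{-1}(-W)$ sends $N$ to $s^{-1}(P+h)N=x$. The same holds with $W$ and $-W$
exchanged, so the two Gau\ss\ maps are mutually inverse.
\end{proof}

\subsection{The shape operator}

Define $L\colon T_wW\to T_xM$ by letting $L\eta$ be the orthogonal projection
of $P_\eta x$. For $v\in T_xM$ and $\eta\in T_wW$ we have
$\ip{d\mu(v),\eta}=2\ip{P_\eta x,v}$, so $d\mu=2L^*$ on $T_xM$. We now
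differentiate~\eqref{e:N} and project onto $T_xM$. The derivatives of $h$ and
$s$ contribute only multiples of $x$ and $N$, and we are left with
\begin{equation}\label{e:shape}
s\,dN=P-h+2L\,S_W L^*,
\end{equation}
where $S_W=d\xi$ is the shape operator of $W$. The construction rests on the
following identity.

\begin{lemma}\label{l:null}
$L^*(P+h)L=0$.
\end{lemma}
\begin{proof}
The operator is symmetric, so it suffices to show that its quadratic form
vanishes. Let $\eta\in T_wW$ and write $P_\eta x=L\eta+z$ with $z\in\Pi$. As
$P$ preserves $\Pi$ and $\Pi^\perp$,
\[
\ip{(P+h)L\eta,L\eta}=\ip{(P+h)P_\eta x,P_\eta x}-\ip{(P+h)z,z}.
\]
Now $(P+h)P_\eta x=-P_\eta(P-h)x=-sP_\eta N$, so the first term on the right is
$-s|\eta|^2\ip{N,x}=0$. For the second, note that $z$ is orthogonal to the unit
vector $e=Px\in\Pi$, by~\eqref{e:cliff}. Since $\ip{Pe,e}=h$ and $P$ is
tracefree on $\Pi$, we have $\ip{Pz,z}=-h|z|^2$.
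\end{proof}

For $t\in[0,1]$, consider the symmetric endomorphism
\[
S_t=s^{-1}(P-h+2tL\,S_WL^*)=s^{-1}(P-h)(1+tK),\qquad
K=2s^{-2}(P+h)L\,S_WL^*,
\]
of $T_xM$. By the lemma, $K^2=0$, so $\det(1+tK)=1$ and
\[
\det S_t=s^{-2(l-1)}(1-h)^{l-1}(-1-h)^{l-1}=(-1)^{l-1}.
\]
In particular the signature of $S_t$ is independent of $t$. Since $S_0$ has
signature $(l-1,l-1)$ and $S_1=dN$, we have proved the following, the last
assertion being Proposition~\ref{p:fibre}.

\begin{thm}\label{t:main}
Let $W\subset\R^{m+1}$ be a closed embedded hypersurface which is nowhere
tangent to the unit sphere. Then $M=\mu^{-1}(W)$, if nonempty, is a closed,
embedded, antipodally symmetric hypersurface in $S^{2l-1}$ of type
$(l-1,l-1)$. Its Gau\ss\ map is an embedding, and its Gau\ss--Kronecker
curvature is $(-1)^{l-1}$. If $W$ lies in the open unit ball and $l\geq m+2$,
then $M$ is diffeomorphic to $W\times V$.
\end{thm}

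Any closed hypersurface can be scaled into the unit ball, so this gives the
first theorem of the introduction.

\begin{rem}
The geometry behind Proposition~\ref{p:dual} is visible in~\cite{Rad}. The dual
of $M$ is its parallel hypersurface at distance $\pi/2$. For $l\geq m+2$, the
space of fibres of $\mu$ is a hemisphere of radius $\frac12$, in which all
geodesics from a point, reflected at the boundary, meet again after time
$\pi/2$. Thus the parallel hypersurface lies over $-W$, whatever the shape of
$W$ may be.
\end{rem}

\section{Examples}\label{s:ex}

We call the hypersurfaces of Theorem~\ref{t:main} \emph{Clifford preimages}.

\begin{cor}
\begin{enumerate}
\item For each odd $p\geq3$, there are connected Clifford preimages of type
$(p,p)$ in $S^{2p+1}$ with arbitrarily large first Betti number.
\item Every finitely presented group is the fundamental group of a Clifford
preimage in $S^{15}$. The simply connected ones in $S^{15}$ have unbounded
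second Betti number.
\item For every closed connected manifold $Y$ and every $r\geq0$, there is a
Clifford preimage which is a fibre bundle over $Y$ with $r$-connected fibre.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $m=2$ and $l=p+1$, and let $W$ be a surface of large genus.

For (ii), take $m=4$ and $l=8$, so that $V$ is an $S^3$-bundle over $S^7$. A
finite $2$-complex with the given fundamental group embeds in $\R^5$. As its
codimension is three, the boundary $W$ of a smooth regular neighbourhood has
the same fundamental group. We may also take $W$ to be a connected sum of
copies of $S^2\times S^2$.

For (iii), embed $Y$ in $\R^{m+1}$ with $m-\dim Y>r$, let $W$ be the boundary
of a tubular neighbourhood, and take $l>m+r+1$. The fibre of $W\times V\to Y$
is $S^{m-\dim Y}\times V$.
\end{proof}

\begin{rems}
When $l=m\in\{2,4,8\}$, the map $\mu$ is a Hopf fibration onto the unit sphere
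$S^m$, and $M$ is the preimage of $W\cap S^m$. For $m=2$ we recover the Hopf
tori of~\cite{Pin}.

Being antipodally symmetric, Clifford preimages descend to smooth hypersurfaces
of $\R P^{2l-1}$ with smooth duals. They are self-dual whenever $W=-W$.
\end{rems}

\part{Shadows and connected sums}

The topology of a Clifford preimage $W\times V$ is arbitrary in low degrees,
but its homology in the middle degree has dimension at most two. We now show
that this is an instance of a general constraint.

Throughout this part, $M$ is a closed, connected, simply connected, embedded
hypersurface of type $(p,q)$ in $S=S^{n+1}$, with $2\leq p\leq q$, and we
assume that
\begin{equation}\tag{$*$}
q\geq p+2\qquad\text{or}\qquad M=-M.
\end{equation}
Let $A$ and $B$ be the components of $S\smallsetminus M$, with $N$ pointing
into $B$. They are simply connected by van Kampen's theorem. Cohomology and
Betti numbers are taken over the field $\F$ with two elements. For $0<j<n$, the
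Mayer--Vietoris sequence and Alexander duality give
\begin{equation}\tag{$**$}
H^j(M)=H^j(\bar A)\oplus H^j(\bar B),\qquad b_j(A)=b_{n-j}(B).
\end{equation}
For a locally closed subset $X$ of $S$, we write $\F_X$ for the constant sheaf
on $X$, extended by zero. The sheaf theory we use can be found in the first two
chapters of~\cite{KaSc}.

\section{Shadows}\label{s:shadow}

\subsection{Moving the light source}\label{ss:light}

\begin{defn}
For $a\in S$, let $f_a=\ip{N,a}\colon M\to\R$. The \emph{shadow} of $a$ is
$M_a=\{f_a\geq0\}$.
\end{defn}

As $dN$ is invertible, $y\in M$ is a critical point of $f_a$ with value zero if
and only if $a$ is orthogonal to $N(y)$ and $T_yM$, that is, $a=\pm y$. Thus
for $a_0\in S$, there are at most two critical points on the zero level of
$f_{a_0}$: the point $y_1=a_0$, if it lies in $M$, and the point $y_2=-a_0$, if
it lies in $M$.

Differentiating $\ip{dN,x}=0$ shows that the Hessian of $f_{a_0}$ is
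$-\ip{dN,dx}$ at $y_1$, and $\ip{dN,dx}$ at $y_2$. So both critical points are
nondegenerate, and $-f_{a_0}$ has index $p$ at $y_1$ and index $q$ at $y_2$.
They persist for $a$ near $a_0$, with critical values $c_1(a)$ and $c_2(a)$.
The function $c_1$ vanishes on $M$ and has gradient $N$ there. Together with
$f_{-a}=-f_a$, this shows that, near $a_0$,
\begin{equation}\label{e:sides}
\{c_1\geq0\}=\bar B,\qquad \{c_2\geq0\}=-\bar A.
\end{equation}

Choose functions $\chi_i\geq0$ on $M$ with disjoint supports, with $\chi_i=1$
near $y_i$. For small $t=(t_i)$, put
\[
M(t)=\{f_{a_0}+\textstyle\sum_it_i\chi_i\geq0\},
\]
where $i$ runs over the critical points which are present.

\begin{lemma}\label{l:model}
For $a$ near $a_0$ there are diffeomorphisms of $M$, depending smoothly on $a$,
which carry $M_a$ to $M(c(a))$.
\end{lemma}
\begin{proof}
By the Morse lemma with parameters, we may compose $f_a$ with diffeomorphisms
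close to the identity so that $f_a=f_{a_0}+c_i(a)$ on a fixed neighbourhood of
$y_i$. Then $f_a$ and $f_{a_0}+\sum c_i(a)\chi_i$ agree near the points $y_i$.
Both are $C^1$-close to $f_{a_0}$, whose zero level is regular away from these
points. Linear interpolation between them therefore moves the zero level by an
isotopy which is stationary near the $y_i$, and this extends to $M$.
\end{proof}

The sets $M(t)$ increase with each $t_i$. By Morse theory~\cite[\S3]{Mil}, if
$t\leq t'$, then $M(t')$ is obtained from $M(t)$, up to homotopy, by attaching
a $p$-cell if $t_1<0\leq t_1'$ and a $q$-cell if $t_2<0\leq t_2'$.

\subsection{The shadow sheaves}

Let $Z=\{(y,a)\in M\times S: f_a(y)\geq0\}$ and let $\rho\colon Z\to S$ be the
projection. We put
\[
\cS=R\rho_*\F,\qquad \cH^j=R^j\rho_*\F.
\]
Since $\rho$ is proper, the stalk of $\cH^j$ at $a$ is $H^j(M_a)$. The other
projection $Z\to M$ is a bundle of closed hemispheres, so
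$H^*(S,\cS)=H^*(Z)=H^*(M)$.

By Lemma~\ref{l:model}, $\cH^j$ is locally the pullback by $c$ of the
corresponding sheaf for the family $M(t)$. Over a closed box with upper corner
$t'$, the total space of that family deformation retracts onto $M(t')$. In view
of~\eqref{e:sides}, we obtain the following description. The sheaves $\cH^j$
are locally constant on each of the four pieces into which the closed sets
$\bar B$ and $-\bar A$ partition $S$. The maps from a stalk to nearby stalks
are restriction maps in cohomology, corresponding to the removal of a $p$-cell
on leaving $\bar B$, and of a $q$-cell on leaving $-\bar A$.

\begin{prop}\label{p:split}
The graded sheaf $\bigoplus_j\cH^j$ is a direct sum of constant sheaves and two
further summands\textup:
\begin{itemize}
\item[(a)] either $\F_{\bar B}$ in degree $p$, or $\F_A$ in degree
$p-1$\textup;
\item[(b)] either $\F_{-\bar A}$ in degree $q$, or $\F_{-B}$ in degree $q-1$.
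\end{itemize}
If $p=q$, these two may instead be replaced by a single summand $\F_M$ in
degree $p$.
\end{prop}
\begin{proof}
Say that a sheaf is \emph{$M$-constructible} if it is locally constant of
finite rank on each of $A$, $M$ and $B$. These spaces are connected and simply
connected, and $M$ is collared, so such a sheaf amounts to a diagram of vector
spaces $H_A\leftarrow H_M\rightarrow H_B$. Any such diagram is a direct sum of
diagrams of the six kinds which correspond to
\[
\F_S,\quad\F_{\bar A},\quad\F_{\bar B},\quad\F_M,\quad\F_A,\quad\F_B.
\]
The kernel of the left arrow counts the summands $\F_{\bar B}$ and $\F_M$, and
its cokernel counts the summands $\F_A$; the right arrow behaves
symmetrically. On the other hand, when a $d$-cell is removed, the restriction
map in cohomology is bijective with exactly one exception: it has either a
one dimensional kernel in degree $d$, or a one dimensional cokernel in degree
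$d-1$.

Suppose first that $q\geq p+2$. The $q$-cell does not affect degrees $j\leq p$.
In these degrees, therefore, $\cH^j$ is $M$-constructible with bijective right
arrow, and we obtain (a). The $p$-cell does not affect degrees $j>p$, and the
same argument for $-M$ gives (b).

Suppose now that $M=-M$, so that every $\cH^j$ is $M$-constructible. If $-A=A$,
the left arrow removes a $p$-cell and the right arrow a $q$-cell. This gives
(a) and (b), unless the two arrows have the same nonzero kernel, in which case
$p=q$ and we get $\F_M$. If $-A=B$, the right arrow is bijective and the left
arrow removes both cells. Since the antipodal map now reverses the
coorientation, $p=q$. There are thus two nonconstant summands, each of which is
$\F_{\bar B}=\F_{-\bar A}$ in degree $p$ or $\F_A=\F_{-B}$ in degree $p-1$.
\end{proof}

\section{Inequalities for Betti numbers}\label{s:betti}

We feed Proposition~\ref{p:split} into the Leray spectral sequence
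\[
E_2^{i,j}=H^i(S,\cH^j)\;\Longrightarrow\;H^{i+j}(M).
\]
A constant summand contributes only to the columns $i=0$ and $i=n+1$. Also
$H^{i+1}(S,\F_A)=H^{i+1}(S,\bar B)=\tilde H^i(\bar B)$ for $i<n$. Hence the
contributions of the other summands to total degree $j$ are as follows, in the
order of the alternatives in Proposition~\ref{p:split}:
\begin{equation}\label{e:contrib}
\begin{aligned}
&\text{(a)}\quad H^{j-p}(B)\ \text{ or }\ \tilde H^{j-p}(B)&&(j<n+p),\\
&\text{(b)}\quad H^{j-q}(A)\ \text{ or }\ \tilde H^{j-q}(A)&&(j<n+q).
\end{aligned}
\end{equation}
The exceptional summand $\F_M$ contributes $H^{j-p}(M)$.

\begin{lemma}\label{l:top}
There is no constant summand in any degree $j\geq q$.
\end{lemma}
\begin{proof}
Otherwise, let $j\geq q$ be the largest degree in which one occurs. Then all
rows above the $j$th vanish, as do all columns beyond the $(n+1)$st. So
$E_2^{n+1,j}\neq0$ survives to $H^{n+1+j}(M)=0$, which is absurd.
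\end{proof}

Constant summands therefore contribute nothing in total degrees from $q$ to
$n$, and we arrive at the following result.

\begin{thm}\label{t:betti}
Let $M\subset S^{n+1}$ be a closed, connected, simply connected, embedded
hypersurface of type $(p,q)$, $2\leq p\leq q$, with $q\geq p+2$ or $M=-M$. Then
\[
b_j(M)\leq b_{j-p}(B)+b_{j-q}(A)\qquad\text{for }q\leq j\leq n.
\]
In particular, $b_q(M)\leq 1+b_{q-p}(B)$ and $b_p(A)=b_q(B)\geq1$.
\end{thm}
\begin{proof}
The inequality follows from~\eqref{e:contrib}. In the exceptional case, where
$p=q$, we use $b_{j-p}(M)\leq b_{j-p}(A)+b_{j-p}(B)$ instead. The last
assertions are the cases $j=q$ and $j=n$, combined with $(**)$.
\end{proof}

\begin{rem}\label{r:cartan}
The bound on $b_q(M)$ is attained by the tubes $S^p\times S^q$. It is also
attained by the nondegenerate members of Cartan's isoparametric
families~\cite{Car} with three principal curvatures of multiplicity
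$p\in\{2,4,8\}$. These have type $(p,2p)$ and $b_{2p}(M)=2$, and each side
retracts onto a projective plane.
\end{rem}

\section{Connected sums}\label{s:sums}

We now suppose that $M$ is a connected sum of $k\geq1$ copies of
$S^p\times S^q$.

\subsection{The case $q\neq2p$}

If $p=q$, then Theorem~\ref{t:betti} gives $2k=b_q(M)\leq2$. If $p<q$ and
$q\neq2p$, then $b_{q-p}(B)\leq b_{q-p}(M)=0$, so $k=b_q(M)\leq1$.

\subsection{The case $q=2p$}

Here Betti numbers cannot suffice, since the hypersurfaces of Cartan in
Remark~\ref{r:cartan} have the same ones as the connected sum with $k=2$. We
shall use the fact that the cup product $H^p(M)\times H^p(M)\to H^{2p}(M)$
vanishes for a connected sum. Note that $q\geq p+2$.

\begin{lemma}\label{l:low}
The summand \textup{(a)} is $\F_{\bar B}$ in degree $p$. Moreover $\cH^0=\F_S$,
and $\cH^j=0$ for $0<j<p$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the number of constant summands of $\cH^p$, so that
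$\dim E_2^{n+1,p}\geq\gamma$. This group must be killed by differentials from
terms of total degree $n+p$ in rows above the $p$th. By Lemma~\ref{l:top},
constant summands contribute nothing to these terms. Hence~\eqref{e:contrib},
$(**)$ and Theorem~\ref{t:betti} give
\[
\gamma\leq b_{2p}(A)=b_p(B)=k-b_p(A)<k.
\]
If (a) were $\F_A$, the $E_2$ terms of total degree $p$ would have total
dimension $\gamma$, contradicting $b_p(M)=k$. So (a) is $\F_{\bar B}$, and
$\cH^j$ is constant for $j<p$. The spectral sequence then identifies its stalk
with $H^j(M)$.
\end{proof}

Let $\cL=\tau_{\leq p}\cS$ be the truncation of $\cS$, and consider the exact
sequence
\begin{equation}\label{e:exact}
H^q(S,\cL)\longrightarrow H^q(M)\longrightarrow H^q(S,\tau_{>p}\cS).
\end{equation}
Only the summand (b) contributes to the last group, which therefore has
dimension at most one. To conclude that $k=1$, it remains to prove the
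following.

\begin{lemma}
The first map in~\eqref{e:exact} is zero.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:low}, there is a distinguished triangle
$\F_S\to\cL\to\cH^p[-p]$, and $\cH^p$ is constant on $A$ and on $\bar B$. For
$X\subset S$, let us call a morphism $\cL|_X\to\F_X$ in the derived category of
$X$ a \emph{retraction over $X$} if it is left inverse to $\F_X\to\cL|_X$.

The difference of two retractions over $M$ factors through a morphism
$\cH^p|_M[-p]\to\F_M$. Since $\cH^p|_M$ is constant, such a morphism is a
finite list of classes in $H^p(M)$, and it acts on cohomology by cup product
with them. These products vanish on $H^p(M)$. Hence all retractions over $M$
induce the same map $H^{2p}(M,\cL|_M)\to H^{2p}(M)$. Let
$r\colon H^{2p}(S,\cL)\to H^{2p}(M)$ be its composite with restriction to $M$.
We compute $r$ in three ways.

First, $y\mapsto(y,y)$ is a section of $\rho$ over $M$, because
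$\ip{N(y),y}=0$, and so it defines a retraction over $M$. It is also a section
of the homotopy equivalence $Z\to M$. Thus $r$ is the first map
in~\eqref{e:exact}.

Second, $H^{p+1}(\bar B)=0$ by $(**)$, as $p<p+1<2p$. The triangle therefore
splits over $\bar B$, giving a retraction over $\bar B$. So $r$ takes values in
the summand $H^{2p}(\bar B)$ of $H^{2p}(M)$.

Third, there is likewise a retraction over $A$. If $\iota\colon A\to S$ is the
inclusion, then $R\iota_*\F=\F_{\bar A}$, and the composite
$\cL\to R\iota_*(\cL|_A)\to\F_{\bar A}$ gives a retraction over $\bar A$. So
$r$ takes values in the summand $H^{2p}(\bar A)$.

These two summands intersect trivially by $(**)$, and so $r=0$.
\end{proof}

\subsection{Conclusion}

Since the dual of a hypersurface has the same type, it is immaterial which of
the two is embedded. We summarize our findings as follows.

\begin{thm}
Let $2\leq p\leq q$, and suppose that a connected sum of $k\geq1$ copies of
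$S^p\times S^q$ is immersed in $S^{p+q+1}$ with type $(p,q)$. Suppose that the
immersion or its Gau\ss\ map is an embedding, and that either $q\geq p+2$ or
the image of this embedding is antipodally symmetric. Then $k=1$.
\end{thm}

\begin{rem}
If $p$ and $q$ are both odd, the conclusion holds for all immersions, for an
elementary reason: $TM$ has an oriented subbundle of odd rank, so
$\chi(M)=2-2k$ must vanish. In the remaining cases not covered by the theorem,
the shadow sheaves can jump in a single degree along hypersurfaces which cross
one another. The proof of Proposition~\ref{p:split} does not apply to such
sheaves, and we leave these cases open.
\end{rem}

\end{document}
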